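\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\GA}{\mathfrak A}
\newcommand{\GW}{\mathfrak W}
\newcommand{\GS}{\mathfrak S}
\newcommand{\SN}{\mathsf N}
\newcommand{\CD}{\mathcal D}
\newcommand{\CT}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Widom's formula for sets of finite perimeter]
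{Widom's formula for sets of finite perimeter:\\ the optimal class of test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Widom's formula is a two-term asymptotic formula for the trace of a function $g$
of a pseudo-differential operator whose symbol is cut off to a set $\La$ in
position and to a set $\Om$ in momentum. We establish it for arbitrary bounded
sets of finite perimeter in $\R^d$, $d\ge2$, and find how singular $g$ may be in
this generality. Singularities of size $t^{1-1/d}\log(1/t)$ are allowed, and no
larger modulus is. If $g$ is not smooth and the symbol depends on position, the
leading term is kept in operator form. In particular, the enhanced area law for
the R\'enyi entanglement entropy of order $\theta$ holds for all sets of finite
measure and finite perimeter if and only if $\theta\ge 1-1/d$. This range always
contains the von Neumann entropy.
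\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\La,\Om\subset\R^d$, $d\ge2$, be sets of finite measure, and let $\al>0$. Write
\[
(\op(a)u)(x)=(\op_\al(a)u)(x)=\Bigl(\frac{\al}{2\pi}\Bigr)^d
\iint e^{i\al(x-y)\cdot\xi}a(x,\xi)u(y)\,dy\,d\xi ,
\]
and introduce the projections $Q=\chi_\La$ and $P=\op(\chi_\Om)$ in $L^2(\R^d)$.
We study the operators
\[
T(a)=QP\op(a)PQ,\qquad S(a)=QP\,\bigl(\re\op(a)\bigr)\,PQ .
\]
For a function $g$ with $g(0)=0$, Widom's formula is the relation
\begin{equation}\label{widom}
\tr g(T(a))=\al^d\,\GW_0(g(a))
+\al^{d-1}\log\al\ \GW_1(\GA(g;a))+o(\al^{d-1}\log\al),\quad \al\to\infty,
\end{equation}
where
\begin{gather*}
\GW_0(b)=\frac1{(2\pi)^d}\int_\La\int_\Om b\,d\xi\,dx,\qquad
\GA(g;b)=\frac1{(2\pi)^2}\int_0^1\frac{g(bt)-tg(b)}{t(1-t)}\,dt,\\
\GW_1(b)=\frac1{(2\pi)^{d-1}}\int_{\p^*\La}\int_{\p^*\Om}
b(x,\xi)\,|\bn_\La(x)\cdot\bn_\Om(\xi)|\,dS_\xi\,dS_x .
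\end{gather*}
Here $\p^*$ is the reduced boundary, $\bn$ is the exterior normal and $dS$ is the
$(d-1)$-dimensional Hausdorff measure. These coefficients make sense whenever both
sets have finite perimeter. Our objective is to decide for which $g$ the formula
is true in this generality.

Formula \eqref{widom} was conjectured by H.~Widom \cite{W82}. The case $d=1$ is due
to H.~Landau and H.~Widom \cite{LW,W82}, and the case of a half-space to
Widom \cite{W90}. A.V.~Sobolev \cite{So13} proved the conjecture for a
$C^1$-domain $\La$ and a $C^3$-domain $\Om$, with $g$ analytic, or with $g$ smooth
for the operator $S(a)$. He later extended it to Lipschitz domains having this
smoothness piecewise \cite{So15}. Matrix symbols are treated in \cite{BM}.

Since then the theory has developed in two directions. The first concerns rough
test functions. It is motivated by the observation of D.~Gioev and
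I.~Klich \cite{GK} that the entanglement entropy of free fermions is
$\tr h(T(1))$ for a function $h$ which is singular at $0$ and $1$. For piecewise
smooth domains, entropies of all orders were handled in \cite{LSS}, and functions
with finitely many H\"older singularities in \cite{So17}, on the basis of the
estimates in \cite{So14}. For $a=1$, A.~Kulikov and M.D.~Larsen \cite{KL} admitted
much rougher functions when one set is a finite union of parallelepipeds and the
boundary of the other has finite upper Minkowski content. For two sets of the
latter kind their eigenvalue bound has an extra logarithm, which was removed by
A.~Azimifard \cite{Az}. All these results control the size of the
\emph{topological} boundary.

The second direction concerns rough sets. S.~Fournais, M.D.~Larsen, R.~Seiringer
and J.P.~Solovej \cite{FLSS} proved \eqref{widom} for $a=1$, polynomial $g$ and all
sets of finite measure and finite perimeter, and they also treat symbols
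$a=a(\xi)$. (We rely on the accounts of this work in \cite{KL,MZ}.) For such sets
one also has the Hilbert--Schmidt bound $\|[Q,P]\|_2^2=O(\al^{d-1}\log\al)$,
see \cite{G,HIM}. This bound controls functions that vanish linearly at $0$ and
$1$, but it does not control the von Neumann entropy. To our knowledge, even the
order of growth of that entropy has not been known for general sets of finite
perimeter.

The main results of this paper, Theorems \ref{main} and \ref{exact}, treat rough
sets and rough functions together. They reveal a threshold that is absent for
regular domains: the critical H\"older exponent is
\[
\gamma:=1-\frac1d .
\]
To see where it comes from, note that a ball of radius $r/\al$, $r\ll1$, has
perimeter of order $\al^{1-d}r^{d-1}$ and produces an eigenvalue of order $r^d$.
The substance of the theorems is that nothing worse than such balls can occur.

The proof has four ingredients:
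\begin{itemize}
\item[1.] a decomposition of a set of finite perimeter into a signed sum of sets
with controlled topological boundaries;
\item[2.] a splitting of $[Q,P]$ into a part that obeys the expected bound in
every Schatten class and a small part in $\GS_{2\gamma}$;
\item[3.] a blow-up argument that carries the formula for polynomials from flat
pieces of boundary to reduced boundaries;
\item[4.] a resolvent identity that is quadratic in the commutators.
\end{itemize}
The first ingredient is the decisive one. Its stopping-time construction is in the
tradition of \cite{CDPX}, and the inequality that makes it summable is a variant of
the non-monotonicity estimate of J.~Cheeger, B.~Kleiner and A.~Naor \cite{CKN}.
A different atomic decomposition of $BV$ is given in \cite{SSS}. The Whitney
decomposition in Step 2 follows \cite{So14,KL,Az}. The only asymptotic result we
borrow is the polynomial case of \cite{So13} for smooth domains.

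\medskip\noindent\textbf{Notation.}
Unless stated otherwise $\al\ge2$, and
\[
L=\al^{d-1}\log\al,\qquad p=2\gamma\in[1,2),\qquad W=PQ .
\]
We write $P_F=\op(\chi_F)$, and $\Pi^\perp=I-\Pi$ for a projection $\Pi$. The
singular values of $Z$ are $s_n(Z)$, and $\|Z\|_q^q=\sum_n s_n(Z)^q$ defines the
class $\GS_q$. We use freely that $\|\cdot\|_q^q$ is subadditive for $0<q\le1$,
and that
\begin{equation}\label{fan}
s_{2n-1}(Z+Z')\le s_n(Z)+s_n(Z'),\qquad s_{2n-1}(ZZ')\le s_n(Z)s_n(Z'),
\end{equation}
see \cite[Ch.~11]{BS}. Facts about the perimeter $\per$ are taken from
\cite[Ch.~3]{AFP}.

Dyadic cubes are half-open. A dyadic cube $I$ has side $\ell(I)$, parent $\hat I$
and concentric triple $3I$. For $r\in2^{\Z}$ let $N(E,r)$ be the number of dyadic
cubes of side $r$ whose closures meet the topological boundary $\p E$. A bounded
set $E$ is \emph{Minkowski regular} if $N(E,r)\le Cr^{1-d}$ for $r\le1$, that is,
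if $\p E$ has finite upper Minkowski content. Such a set has finite perimeter.

\section{Main result}

\subsection{Definitions and main results}
Put $\SN(a)=\max_{n,m\le d+2}\sup|\nabla_x^n\nabla_\xi^m a|$. We consider
complex-valued symbols of two types:
\begin{itemize}
\item[(a)] $a=a(x,\xi)$ has compact support in $\R^{2d}$ and $\SN(a)<\infty$;
\item[(b)] $a=a(\xi)\in C_0^\infty(\R^d)$.
\end{itemize}
For bounded $\Om$, type (b) covers every smooth function of $\xi$, including $a=1$.

Only the values of $g$ on a bounded interval matter. For a compactly supported,
absolutely continuous function $g$ on $\R$ define
\[
\omega_g(t)=\sup_{|s|\le t}\int_\R|g'(u+s)-g'(u)|\,du .
\]
For example, let $g$ be continuous, and $C^2$ outside a finite set $\mathcal Z$,
with $|g''(t)|\le C\dist(t,\mathcal Z)^{\theta-2}$ for some $\theta\in(0,1)$. Then
$\omega_g(t)=O(t^\theta)$.

\begin{thm}\label{main}
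Let $\La,\Om$ be bounded sets of finite perimeter. Let $a\in C^\infty$ be a symbol
of type \textup{(a)} or \textup{(b)}, and let $A=\re\op(a)$. Let $g$ be compactly
supported and absolutely continuous, with $g(0)=0$ and
\begin{equation}\label{modulus}
\omega_g(t)=O\bigl(t^{1-1/d}\log(1/t)\bigr),\qquad t\to0 .
\end{equation}
Then
\begin{equation}\label{reg}
\tr g(S(a))=\tr\bigl(QPg(A)PQ\bigr)+L\,\GW_1(\GA(g;\re a))+o(L).
\end{equation}
For type \textup{(b)} the first term on the right equals $\al^d\GW_0(g(\re a))$.

If $\La$ and $\Om$ are Minkowski regular, then \eqref{modulus} can be replaced by
the condition $\omega_g(t)=O(t^\theta)$ for some $\theta>0$.
\end{thm}

The next theorem states that the two main theorems of \cite{So13} need no
smoothness of the boundaries.

\begin{thm}\label{smooth}
Let $\La,\Om$ be bounded sets of finite perimeter, let $a$ be of type \textup{(a)}
or \textup{(b)}, and let $g(0)=0$.
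\begin{enumerate}
\item If $g$ is analytic in a sufficiently large disk centred at $0$, then
\eqref{widom} holds.
\item If $g\in C^\infty(\R)$, then \eqref{widom} holds for $S(a)$, with $\re a$ in
place of $a$ on the right.
\end{enumerate}
\end{thm}

For $T(1)=QPQ$ we obtain necessary and sufficient conditions, for unbounded sets
as well as bounded ones.

\begin{thm}\label{exact}
Let $w:[0,1/4]\to[0,\infty)$ be continuous and non-decreasing, with $w(0)=0$.
\begin{enumerate}
\item Suppose that either
\begin{itemize}
\item $\La,\Om$ are bounded sets of finite perimeter and $w(t)=O(t^\gamma\log(1/t))$, or
\item $\La,\Om$ have finite measure and finite perimeter and $w(t)=O(t^\gamma)$.
\end{itemize}
Then \eqref{widom} holds with $a=1$ for every $g\in C[0,1]$ such that
$|g(t)-tg(1)|\le w(t(1-t))$.
\item Let $\Om$ be any bounded set of positive measure. If $w(t)$ is not
$O(t^\gamma\log(1/t))$, then there is a bounded open set $\La$ of finite perimeter
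such that
\begin{equation}\label{fail}
\limsup_{\al\to\infty}L^{-1}\tr w\bigl(T(1)-T(1)^2\bigr)=\infty .
\end{equation}
If $w(t)$ is not $O(t^\gamma)$, then \eqref{fail} holds for some open set $\La$ of
finite measure and finite perimeter.
\end{enumerate}
\end{thm}

The R\'enyi entropy functions are
$h_\theta(t)=(1-\theta)^{-1}\log(t^\theta+(1-t)^\theta)$ for $\theta>0$,
$\theta\ne1$, and $h_1(t)=-t\log t-(1-t)\log(1-t)$. One has
$\GA(h_\theta;1)=(1+\theta)/(24\theta)$, see \cite{LSS}. For $\theta<1$ the
function $h_\theta$ is comparable to $(t(1-t))^\theta$, and for $\theta\ge1$ it is
$O((t(1-t))^\gamma)$. Hence Theorem \ref{exact} has the following consequence.

\begin{cor}
The formula
\[
\tr h_\theta(T(1))=\frac{1+\theta}{24\,\theta}\,\GW_1(1)\,\al^{d-1}\log\al
+o(\al^{d-1}\log\al)
\]
holds for all $\La,\Om$ of finite measure and finite perimeter if and only if
$\theta\ge1-1/d$. For $\theta<1-1/d$ it already fails for a ball $\Om$ and some
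bounded open set $\La$ of finite perimeter.
\end{cor}

The non-smooth results rest on the following estimate.

\begin{thm}\label{split}
Let $\La,\Om$ have finite measure and finite perimeter, let $\al>0$, and put
$V=\al^{d-1}\per(\La)\per(\Om)$. Then $[Q,P]=X_1+X_2$, where
\[
\|X_1\|_q^q\le C_{d,q}\,V\log(2+V)\quad\text{for all } q\in(0,1],
\qquad \|X_2\|_p^p\le C_dV ,
\]
and $\|X_2\|_p^p=o(\al^{d-1})$ as $\al\to\infty$. Consequently
\begin{equation}\label{universal}
\tr\bigl(T(1)-T(1)^2\bigr)^{1-1/d}\le C_d\,V\log(2+V).
\end{equation}
If both sets are Minkowski regular and $\al\ge2$, one can take $X_2=0$, with the
constants depending on the sets.
\end{thm}

\begin{rem}
Condition \eqref{modulus} is optimal. Let $w$ in Theorem \ref{exact} be concave,
and put $g(t)=w(t(1-t))$ on $[0,1]$ and $g=0$ elsewhere. Since $g'$ is monotone on
$(0,1)$, one finds $\omega_g(t)\le4w(t)$ for $t\le1/4$. So by
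Theorem \ref{exact}(2), the right-hand side of \eqref{modulus} cannot be replaced
by any concave modulus that is not $O(t^\gamma\log(1/t))$.
\end{rem}

\begin{rem}
For type (a) and non-smooth $g$, the first term in \eqref{reg} cannot in general be
replaced by $\al^d\GW_0(g(\re a))$, even for smooth domains. Indeed, let $a=ib$
with $b$ real and $\nabla_x\cdot\nabla_\xi b\not\equiv0$ on $\La\times\Om$. Then
$\al A$ has principal symbol $\pm\frac12\nabla_x\cdot\nabla_\xi b$, so that
$\|S(a)\|\le C\al^{-1}$ and $\tr S(a)^2\ge c\al^{d-2}$ for large $\al$. Thus
$\tr|S(a)|^\theta\ge c\al^{d-\theta}$ for $\theta<1$, although $\re a=0$. We do not
settle whether the replacement is possible for all real symbols of type (a).
\end{rem}

\begin{rem}
We claim no priority for the part of Theorem \ref{smooth} with $a=a(\xi)$, in view
of \cite{FLSS}. Nor do we claim it for Minkowski regular sets with $a=1$, in view
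of \cite{KL,Az}.
\end{rem}

\subsection{Plan of the paper}
Section \ref{s:smooth} collects estimates for smooth symbols. Theorem \ref{split}
is proved in Section \ref{s:schatten}, using a geometrical theorem whose proof is
given in the Appendix. Sections \ref{s:hs} and \ref{s:poly} deal with polynomials.
In Section \ref{s:close} we prove Theorems \ref{main}, \ref{smooth} and
\ref{exact}(1). The counterexamples are constructed in Section \ref{s:sharp}.

\section{Estimates for operators with smooth symbols}\label{s:smooth}

Let $b,b_1$ be of type (a), with supports in a fixed bounded set. By
\cite[Section 3]{So13}, $\op(b)\in\GS_1$ and
\begin{gather}
\|\op(b)\|\le C\SN(b),\qquad
\|\op(b)^*-\op(\bar b)\|_1\le C\al^{d-1}\SN(b),\label{calc1}\\
\|\op(b)\op(b_1)-\op(bb_1)\|_1\le C\al^{d-1}\SN(b)\SN(b_1).\label{calc2}
\end{gather}
For type (b) the two differences vanish, and $[P,\op(b)]=0$.

The anti-unitary involution
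$u\mapsto(\al/2\pi)^{d/2}\int e^{i\al x\cdot y}\,\overline{u(y)}\,dy$ interchanges
$\chi_F$ and $P_F$. It takes $\op(b)$ to $\op(\tilde b)^*$, where
$\tilde b(x,\xi)=b(\xi,x)$, and it preserves singular values. We refer to this
symmetry as \emph{duality}.

\begin{lem}\label{hs-smooth}
If $\La,\Om$ have finite perimeter and $b$ is of type \textup{(a)} or \textup{(b)}, then
\[
\|[Q,\op(b)]\|_2^2+\|[P,\op(b)]\|_2^2\le C\al^{d-1}\SN(b)^2 .
\]
\end{lem}

\begin{proof}
Integration by parts bounds the kernel of $\op(b)$ by
$C\SN(b)\al^d(1+\al|x-y|)^{-d-2}$. Since
$\|\chi_\La(\cdot+v)-\chi_\La\|_{L^2}^2\le|v|\per(\La)$, the first term is at most
\[
C\SN(b)^2\al^{2d}\int|v|(1+\al|v|)^{-2d-4}dv=C'\SN(b)^2\al^{d-1}.
\]
The second term is zero for type (b). For type (a) it is estimated by duality.
\end{proof}

\begin{lem}\label{func}
Let $a$ be of type \textup{(a)}, $A=\re\op(a)$ and $b=\re a$. If
$g\in C_0^\infty(\R)$ and $g(0)=0$, then $\|g(A)-\op(g(b))\|_1\le C\al^{d-1}$.
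\end{lem}

\begin{proof}
We argue as in \cite[Section 12]{So13}. Put $E(t)=I+\op(e^{itb}-1)$, and note that
$\SN(e^{itb}-1)\le C(1+|t|)^{2d+4}$. By \eqref{calc1} and \eqref{calc2},
\[
\|E'(t)-iAE(t)\|_1\le C(1+|t|)^{2d+4}\al^{d-1}.
\]
Duhamel's formula gives $\|E(t)-e^{itA}\|_1\le C(1+|t|)^{2d+5}\al^{d-1}$.
It remains to integrate against the Fourier transform of $g$.
\end{proof}

\section{Schatten class estimates for operators with non-smooth symbols}
\label{s:schatten}

In this section $\beta\in2^\Z$ is fixed by the condition $1\le\al\beta<2$. The
letter $r$ always denotes an element of $2^\Z$, and $0<q\le1$.

\subsection{Sets contained in cubes}

\begin{lem}\label{box}
If $I,J$ are cubes and $t=\al\ell(I)\ell(J)\le2$, then $\|\chi_IP_J\|_q\le C_qt^{d/2}$.
\end{lem}

\begin{proof}
After translations and scaling, $\chi_IP_J$ has the same singular values as the
operator on $L^2([0,1]^d)$ with kernel $(t/2\pi)^{d/2}e^{itx\cdot\xi}$. The Taylor
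series of the exponential expresses this operator as a sum over multi-indices $k$
of rank one operators with norms at most $t^{d/2}2^{|k|}/k!$. The $q$-th powers of
these norms are summable.
\end{proof}

If $\La,\Om$ are bounded, cover $\Om$ by a cube, and cover $\La$ by $O(\al^d)$
cubes of side $c/\al$. The lemma then gives
\begin{equation}\label{volume}
\|W\|_q^q\le C_q\al^d .
\end{equation}

\begin{lem}\label{two}
Let $E\subset I$ and $F\subset J$ be Borel subsets of dyadic cubes with
$\ell(I)\ell(J)\ge\beta$. Then
\[
\|[\chi_E,P_F]\|_q^q\le C_{d,q}\sum_{\beta/\ell(J)\le r\le\ell(I)}N(E,r)\,N(F,\beta/r).
\]
\end{lem}

\begin{proof}
We may assume $F\ne\varnothing$. It suffices to estimate $X=(1-\chi_E)P_F\chi_E$,
because $[\chi_E,P_F]=X^*-X$. Put $r_0=\beta/\ell(J)$.

Consider the maximal dyadic cubes $K$ with $3K\subset E$, and keep those with
$\ell(K)\ge r_0$. By maximality $3\hat K$ meets $\p E$, so at most $CN(E,r)$ of
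them have side $r$. The rest of $E$ is covered by dyadic cubes $K$ of side $r_0$
which meet $E$ and satisfy $3K\not\subset E$. There are at most $CN(E,r_0)$ such
cubes, and for each of them $\|P_F\chi_K\|_q\le\|P_J\chi_K\|_q\le C_q$ by
Lemma \ref{box}. Since $N(F,\ell(J))\ge1$, their contribution is bounded by the
term $r=r_0$ of the sum.

Now let $3K\subset E$ and $\ell(K)=r$, and put $\rho=\beta/r$. Fix a Schwartz
function $\phi$ with $\int\phi=1$ whose Fourier transform is supported in
$(-1,1)^d$. Put $\phi^{r}(\xi)=(\al r)^d\phi(\al r\xi)$. The kernel of
$\op(\chi_F*\phi^r)$ vanishes unless $x-y\in(-r,r)^d$. Hence
\[
(1-\chi_E)P_F\chi_K=(1-\chi_E)\op(h)\chi_K,\qquad h=\chi_F-\chi_F*\phi^r .
\]
Since $(\al r)^{-1}\le\rho$, we have
$|h(\xi)|\le C_m(1+\dist(\xi,\p F)/\rho)^{-m}$ for every $m$. Take $mq>d$ and sum
over the dyadic cubes $K'$ of side $\rho$. By Lemma \ref{box},
\[
\|\op(h)\chi_K\|_q^q\le\sum_{K'}\sup_{K'}|h|^q\,\|P_{K'}\chi_K\|_q^q\le C_qN(F,\rho).
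\]
Summation over $K$ completes the proof.
\end{proof}

\subsection{Sets of finite perimeter}
For a set of finite perimeter, $N(\La,r)$ can be of order $r^{-d}$, so
Lemma \ref{two} is of no direct use. The following theorem, proved in the Appendix,
overcomes this difficulty.

\begin{thm}\label{atoms}
Let $\La$ have finite measure and finite perimeter. There are a family
$\CT=\CT(\La)$ of dyadic cubes, Borel sets $E_I\subset I$ and signs $\eps_I=\pm1$,
$I\in\CT$, with the following properties, where $C=C(d)$.
\begin{enumerate}
\item[(D1)] Almost everywhere $\chi_\La=\sum_I\eps_I\chi_{E_I}$, and each partial
sum $\sum_{\ell(I)\ge r}\eps_I\chi_{E_I}$ takes only the values $0$ and $1$.
\item[(D2)] $\|\sum_Ic_I\chi_{E_I}\|_{L^2}^2\le C\sum_I|c_I|^2|I|$ for all numbers $c_I$.
\item[(D3)] $\sum_I\ell(I)^{d-1}\le C\per(\La)$.
\item[(D4)] $\sum_{\ell(I)\ge r}N(E_I,r)\le Cr^{1-d}\per(\La)$ for every $r\in2^\Z$.
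\end{enumerate}
\end{thm}

By (D2) and (D3), the series in (D1) converges unconditionally in $L^2$.

A Minkowski regular set can be translated into a dyadic cube $I$ with
$\ell(I)\ge1$. It then has the \emph{trivial} decomposition $\CT=\{I\}$, $E_I=\La$,
which satisfies (D1)--(D4) with $\per(\La)$ replaced by a constant depending on
$\La$. Translations of $\La$ and $\Om$ are implemented by unitary operators, so
they do not affect our estimates.

\begin{proof}[Proof of Theorem \ref{split}]
Decompose $\chi_\La=\sum\eps_I\chi_{E_I}$ and $\chi_\Om=\sum\eps'_J\chi_{F_J}$ by
Theorem \ref{atoms}. Call a pair $(I,J)$ \emph{large} if $\ell(I)\ell(J)\ge\beta$,
and \emph{small} otherwise. Let $X_1$ and $X_2$ be the sums of
$\eps_I\eps'_J[\chi_{E_I},P_{F_J}]$ over the large and the small pairs respectively.
The series converge in $\GS_2$, because
$\|f\op(h)\|_2=(\al/2\pi)^{d/2}\|f\otimes h\|_{L^2}$.

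\underline{Large pairs.} By Lemma \ref{two},
\[
\|X_1\|_q^q\le C_q\sum_r\Bigl(\sum_{\ell(I)\ge r}N(E_I,r)\Bigr)
\Bigl(\sum_{\ell(J)\ge\beta/r}N(F_J,\beta/r)\Bigr).
\]
By (D4), each term is at most $C\beta^{1-d}\per(\La)\per(\Om)\le CV$. By (D3), a
term vanishes unless $r^{d-1}\le C\per(\La)$ and $(\beta/r)^{d-1}\le C\per(\Om)$.
This leaves at most $C\log(2+V)$ values of $r$.

\underline{Small pairs.} Put $t_{IJ}=\al\ell(I)\ell(J)<2$. On sequences indexed by
the small pairs, consider the linear map
\[
(c_{IJ})\longmapsto\sum c_{IJ}\,t_{IJ}^{-d/2}\,\chi_{E_I}P_{F_J}.
\]
It is bounded from $l^1$ to $\GS_1$ by Lemma \ref{box}. It is bounded from $l^2$ to
$\GS_2$, because the tensor product of the two maps in (D2) is bounded. Both norms
depend only on $d$. By complex interpolation \cite[Ch.~2]{Si}, the map is bounded
from $l^p$ to $\GS_p$. Since $dp/2=d-1$, we obtain
\begin{equation}\label{small}
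\Bigl\|\sum_{\rm small}\eps_I\eps'_J\chi_{E_I}P_{F_J}\Bigr\|_p^p
\le C\al^{d-1}\sum_{\ell(I)\ell(J)<\beta}\bigl(\ell(I)\ell(J)\bigr)^{d-1}.
\end{equation}
By (D3), the last sum is a tail of a convergent series whose total is at most
$C\per(\La)\per(\Om)$. It tends to zero as $\al\to\infty$. This gives both bounds
for $X_2$. If both decompositions are trivial and $\al\ge2$, there are no small pairs.

Finally, $T(1)-T(1)^2=X^*X$ with $X=Q^\perp[P,Q]$. Since $\|X\|\le1$ and $p\ge1$,
\eqref{fan} gives $s_{2n-1}(X)^p\le C(s_n(X_1)+s_n(X_2)^p)$. This proves
\eqref{universal}.
\end{proof}

\subsection{Commutators with a smooth symbol}

\begin{lem}\label{comm}
Let $\La$ be a bounded set of finite perimeter, let $a\in C^\infty$ be of type
\textup{(a)} or \textup{(b)}, and let $A=\re\op(a)$. Suppose that the $\xi$-support
of $a$ lies in the interior of a dyadic cube $I_0$ of side $\ell_0\ge1$. Then
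$\chi_\La=f_1+f_2$, with real functions $f_1,f_2$ depending on $\al$, such that
$|f_1|,|f_2|\le1$ and
\[
\|[f_1,A]\|_q^q\le C_qL\quad(0<q\le1),\qquad \|f_2P_{I_0}\|_p^p=o(\al^{d-1}).
\]
If $\La$ is Minkowski regular, one can take $f_2=0$.
\end{lem}

\begin{proof}
Put $r_0=\beta/\ell_0$ and $f_1=\sum_{\ell(I)\ge r_0}\eps_I\chi_{E_I}$. The bound
for $f_2$ is \eqref{small}, applied with the trivial decomposition of $I_0$. If the
decomposition of $\La$ is trivial, then $f_2=0$.

Expanding $a$ in a Fourier series in $\xi\in I_0$, we get
$\op(a)=\sum_{k\in\Z^d}c_k(x)\tau_kP_{I_0}$. Here $\|c_k\|_{L^\infty}$ decays
faster than any power of $|k|$, and $\tau_k$ is a translation by a vector of length
at most $2\pi|k|r_0$. Let $E=E_I$ with $\ell(I)\ge r_0$. Then
\[
[\chi_E,c_k\tau_kP_{I_0}]=c_k(\chi_E-\tau_k\chi_E\tau_k^{-1})P_{I_0}\tau_k
+c_k\tau_k[\chi_E,P_{I_0}].
\]
The function $\chi_E-\tau_k\chi_E\tau_k^{-1}$ is supported in at most
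$C(1+|k|)^dN(E,r_0)$ cubes of side $r_0$. Also
$N(I_0,\beta/r)\le C(r/r_0)^{d-1}$ for $r\ge r_0$. Lemmas \ref{box} and \ref{two}
therefore give
\[
\|[\chi_E,\op(a)]\|_q^q\le C_q\sum_{r_0\le r\le\ell(I)}N(E,r)\,(r/r_0)^{d-1}.
\]
Sum over $I$ and use (D3) and (D4) to obtain $\|[f_1,\op(a)]\|_q^q\le C_qL$. Taking
adjoints gives the same bound for $\op(a)^*$.
\end{proof}

\section{A Hilbert--Schmidt approximation of the commutator}\label{s:hs}

Here $\La,\Om$ have finite measure and finite perimeter. Constants depend only on
$d$ and on these four numbers.

Fix a Schwartz function $\psi$, and put $\psi_r=r^{-d}\psi(\cdot/r)$. We require
that the Fourier transform of $\psi$ be supported in $\{1/2\le|u|\le2\}$ and that
$\sum_{j\in\Z}\psi_{2^j}*f=f$ in $L^2$. Define
\[
f_j=\psi_{2^{-j}}*\chi_\La,\qquad h_k=\psi_{2^k/\al}*\chi_\Om,\qquad n=[\log_2\al],
\]
and, for an integer $M\ge0$,
\[
Y_M=\sum_{j=0}^n\ \sum_{|k-j|\le M}[f_j,\op(h_k)].
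\]

\begin{lem}\label{lp}
We have $\|[Q,P]\|_2^2\le CL$ and $\|[Q,P]-Y_M\|_2^2\le C(2^{-M}L+\al^{d-1})$.
\end{lem}

\begin{proof}
For any set $\Sigma$ of pairs $(j,k)$, Plancherel's theorem gives
\[
\Bigl\|\sum_\Sigma[f_j,\op(h_k)]\Bigr\|_2^2=\Bigl(\frac\al{2\pi}\Bigr)^d
\iint\Bigl|\sum_\Sigma\hat f_j(u)\hat h_k(v)\Bigr|^2\,|e^{iu\cdot v/\al}-1|^2\,du\,dv .
\]
The supports of the functions $\hat f_j\otimes\hat h_k$ have bounded overlap, and on
the $(j,k)$-th support $|u\cdot v|/\al\le4\cdot2^{j-k}$. Since $\int\psi=0$, we have
$\|\psi_r*\chi_\La\|_{L^1}\le Cr\per(\La)$. Also
$\|\psi_r*\chi_\La\|_{L^2}\le Cr^{-d/2}|\La|$. Hence
$\|\psi_r*\chi_\La\|_{L^2}^2\le Cr\min(1,r^{-1})$, and the same holds for $\Om$.
So the integral above, with its prefactor, is at most
\[
C\al^{d-1}\sum_\Sigma2^{-|j-k|}\min(1,2^j)\min(1,\al2^{-k}).
\]
In this sum the terms with $j<0$ or $j>n$ contribute $O(1)$. Those with
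$0\le j\le n$ contribute $O(n+1)$, and $O(2^{-M}(n+1))$ if in addition $|k-j|>M$.
\end{proof}

Next we write $Y_M$ as an integral over the two boundaries. The Fourier transforms
of $\psi$ and of $\sum_{|i|\le M}\psi_{2^i}$ vanish near $0$. These functions are
therefore the divergences of Schwartz vector fields $\Psi$ and $\Psi^M$. By the
Gauss--Green formula,
\[
(\psi_r*\chi_\La)(x)=-r^{1-d}\int_{\p^*\La}
\Psi\Bigl(\frac{x-x_0}r\Bigr)\cdot\bn_\La(x_0)\,dS_{x_0}.
\]
The sum $\sum_{|k-j|\le M}h_k$ has the same representation, with $\Om$, $\Psi^M$
and $r=2^j/\al$. Put $\ell=2^{-j}$ and $\rho=2^j/\al$, and define the unitary operator
\[
(U_ju)(x)=\ell^{-d/2}e^{i\al\xi_0\cdot x}u\bigl((x-x_0)/\ell\bigr).
\]
It satisfies
\begin{equation}\label{scale}
U_j^*\op(b)U_j=\op_1\bigl(b(x_0+\ell x,\xi_0+\rho\xi)\bigr).
\end{equation}
Since $(\ell\rho)^{1-d}=\al^{d-1}$, we arrive at
\begin{equation}\label{super}
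Y_M=\al^{d-1}\int_{\p^*\La}\int_{\p^*\Om}\sum_{j=0}^n
U_jK_M\bigl(\bn_\La(x_0),\bn_\Om(\xi_0)\bigr)U_j^*\,dS_{\xi_0}dS_{x_0},
\end{equation}
where $K_M(e,e')=[\Psi\cdot e,\op_1(\Psi^M\cdot e')]$. This operator has a Schwartz
kernel, and it is bilinear in $e,e'$. Its trace norm is therefore bounded over all
unit vectors $e,e'$.

\section{Asymptotics for polynomials}\label{s:poly}

In this section $\La,\Om$ have finite measure and finite perimeter, and
$g_m(t)=t^m$. We start with the leading term.

\begin{lem}\label{lead}
If $b$ is of type \textup{(a)}, then
\[
|\tr W^*\op(b)W-\al^d\GW_0(b)|\le C\SN(b)\,\al^{d-1}\sqrt{\log\al}.
\]
If $b=b(\xi)$ is any bounded function, the left-hand side is zero.
\end{lem}

\begin{proof}
The second claim follows by computing $\tr W^*\op(b)W$ in the Fourier
representation. For the first, put $B=\op(b)$. The trace $\tr QBP$ is the
Hilbert--Schmidt inner product of $B$ and $QP$, so it equals $\al^d\GW_0(b)$.
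Moreover,
\[
\tr QBP-\tr W^*BW=\tr\bigl(PQP^\perp\cdot P^\perp BP\bigr).
\]
Lemmas \ref{hs-smooth} and \ref{lp} bound the right-hand side.
\end{proof}

We use the following case of Sobolev's theorem \cite[Section 2]{So13}.

\begin{prop}\label{sob}
If $\La,\Om$ are bounded $C^\infty$-domains and $a\in C_0^\infty(\R^{2d})$, then
\eqref{widom} holds for $g=g_m$, $m=1,2,\dots$.
\end{prop}

\begin{thm}\label{poly}
Let $A=\op(a)$, where $a$ is of type \textup{(a)} or \textup{(b)}, or $a=1$. For
$m\ge2$ put $\Delta_m=T(a)^m-W^*A^mW$. Then $\|\Delta_m\|_1\le(C\SN(a))^mL$ with
$C$ independent of $m$, and
\begin{equation}\label{polyeq}
\tr\Delta_m=L\,\GW_1(\GA(g_m;a))+o(L).
\end{equation}
\end{thm}

\begin{proof}
\underline{Step 1: isolating one commutator.}
For a projection $\Pi$ and a bounded operator $B$ we have the telescoping identity
\begin{equation}\label{tele}
\Pi B^m\Pi-(\Pi B\Pi)^m=\sum_{j=1}^{m-1}(\Pi B)^{m-j-1}\,\Pi[\Pi,B]\,\Pi^\perp B^j\Pi .
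\end{equation}
Since $\|\Pi^\perp B^j\Pi\|_2\le j\|B\|^{j-1}\|[\Pi,B]\|_2$, the trace norm of
\eqref{tele} is at most $m^2\|B\|^{m-2}\|[\Pi,B]\|_2^2$.

Apply this to the pair $(P,A)$, and then to the pair $(Q,B)$ with $B=PAP$. Note that
\[
[Q,B]=[Q,P]AP+PA[Q,P]+P[Q,A]P .
\]
Lemmas \ref{hs-smooth} and \ref{lp} give the bound for $\|\Delta_m\|_1$. They also give
\begin{equation}\label{onecomm}
\tr\Delta_m=-\tr([Q,P]G)+O(\al^{d-1}\sqrt{\log\al}),
\end{equation}
where
\[
G=APG_1+G_1PA,\qquad G_1=\sum_{j=1}^{m-1}Q^\perp B^jQ(QB)^{m-j-1}Q .
\]
The operator $G=G(Q,P,A)$ is a non-commutative polynomial, homogeneous of degree
$m$ in $A$. By the same two lemmas, $\limsup L^{-1}\|G\|_2^2\le C_*$. Here and
below $C_*$ depends only on $d$, $m$, $\sup_\al\|A\|$, and the measures and
perimeters of the sets. By Lemma \ref{lp},
\begin{equation}\label{trunc}
\limsup_{\al\to\infty}L^{-1}|\tr\Delta_m+\tr(Y_MG)|\le C_*2^{-M/2}.
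\end{equation}

\underline{Step 2: blow-up.}
Fix $x_0\in\p^*\La$ and $\xi_0\in\p^*\Om$, with normals $e$ and $e'$. Let
$H_e=\{x:x\cdot e<0\}$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, the sets
$(\La-x_0)/\ell$ and $(\Om-\xi_0)/\rho$ converge locally in measure to $H_e$ and
$H_{e'}$ as $\ell,\rho\to0$. By \eqref{scale} we thus have the strong limits
\[
U_j^*QU_j\to\chi_{H_e},\qquad U_j^*PU_j\to\op_1(\chi_{H_{e'}}),\qquad
U_j^*AU_j\to a(x_0,\xi_0)I .
\]
To check the last one, apply the operator to a Schwartz function. The result
converges pointwise and is $O((1+|x|)^{-d-1})$ uniformly, by integration by parts.

All these operators are uniformly bounded, so their products converge strongly as
well. Since $K_M(e,e')\in\GS_1$, it follows that
\[
\tr\bigl(K_M(e,e')U_j^*GU_j\bigr)\to-\log2\cdot a(x_0,\xi_0)^mF_M(e,e')
\]
as $j\to\infty$ and $n-j\to\infty$, where
\[
F_M(e,e')=-\frac1{\log2}\tr\Bigl(K_M(e,e')\,G\bigl(\chi_{H_e},\op_1(\chi_{H_{e'}}),I\bigr)\Bigr).
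\]
The traces are uniformly bounded, so their average over $0\le j\le n$ has the same
limit as $\al\to\infty$. Insert \eqref{super} into \eqref{trunc} and use dominated
convergence:
\begin{equation}\label{limit}
\limsup_{\al\to\infty}\Bigl|\frac{\tr\Delta_m}L
-\int_{\p^*\La}\int_{\p^*\Om}a^mF_M(\bn_\La,\bn_\Om)\,dS\,dS\Bigr|\le C_*2^{-M/2}.
\end{equation}

\underline{Step 3: identifying $F_M$.}
The function $F_M$ does not depend on $\La$, $\Om$ or $a$, so we can find it from
special cases. Fix a bounded $C^\infty$-domain $D$ whose boundary contains a flat
disk. Fix $0\le u\in C_0^\infty(\R^d)$ whose restriction to $\p D$ is non-zero and
supported in this disk.

Given unit vectors $e,e'$, choose rotations $O,O'$ that take the exterior normal of
the disk to $e$ and $e'$. Put $\La=OD$, $\Om=O'D$ and
$a(x,\xi)=u(O^{-1}x)u(O'^{-1}\xi)$. For these data \eqref{polyeq} holds, by
Proposition \ref{sob}, Lemma \ref{lead} and \eqref{calc2}. The constant $C_*$ is
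independent of $O,O'$, because $\|A\|\le\|u\|_{L^\infty}^2$. Compare \eqref{polyeq}
with \eqref{limit}, using $\GA(g_m;a)=a^m\GA(g_m;1)$, and divide by
$(\int_{\p D}u^m\,dS)^2$. We obtain
\[
\bigl|F_M(e,e')-(2\pi)^{1-d}\GA(g_m;1)\,|e\cdot e'|\bigr|\le C2^{-M/2}
\]
uniformly in $e,e'$. Now return to \eqref{limit} for general data and let $M\to\infty$.
\end{proof}

\section{Closing the asymptotics}\label{s:close}

\subsection{Analytic functions: proof of Theorem \ref{smooth}(1)}
We have $\SN(a^m)\le(C\SN(a))^m$. Iterating \eqref{calc2} gives
$\|\op(a)^m-\op(a^m)\|_1\le(C\SN(a))^m\al^{d-1}$. Together with Lemma \ref{lead}
and Theorem \ref{poly}, this proves \eqref{widom} for every $g_m$. It also gives
\[
|\tr T(a)^m-\al^d\GW_0(a^m)|\le(C_1\SN(a))^mL,
\]
with $C_1\ge1$ independent of $m$ and $\al$. Moreover $|\GA(g_m;b)|\le m|b|^m$. If
the radius of convergence of $g$ exceeds $C_1\SN(a)$, then \eqref{widom} follows by
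dominated convergence in its Taylor series. \qed

\subsection{A resolvent identity}
Let $A=\re\op(a)$ and $S=S(a)=W^*AW$. Define
\[
\CD(g)=g(S)-g(0)I-W^*\bigl(g(A)-g(0)I\bigr)W .
\]
Then \eqref{reg} says that $\tr\CD(g)=L\,\GW_1(\GA(g;\re a))+o(L)$.

For $z=\lambda+iy$ with $0<|y|\le1$, put $r_z(t)=(t-z)^{-1}$ and
\[
R=r_z(A)+z^{-1}=z^{-1}Ar_z(A).
\]
Clearly $\|R\|\le2/|y|$ and $\|\CD(r_z)\|\le4/|y|$. Since $z^{-1}A+zR=AR$, we have
$(S-z)\CD(r_z)=W^*A(I-WW^*)RW$. As $I-WW^*=P^\perp+PQ^\perp P$, this means that
\begin{equation}\label{res}
\begin{gathered}
\CD(r_z)=r_z(S)H,\\
H=(QPAP^\perp)(P^\perp RPQ)+(QPAPQ^\perp)(Q^\perp PRPQ).
\end{gathered}
\end{equation}
By the Leibniz rule, each of the first factors $QPAP^\perp$ and $QPAPQ^\perp$ is a
sum of uniformly bounded multiples of $[Q,P]$, $[Q,A]$ and $[P,A]$. Each of the
second factors, multiplied by $y$, is a sum of uniformly bounded multiples of
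$[Q,P]$, $y[Q,R]$ and $y[P,R]$.

\begin{lem}\label{hs}
Suppose that $\|\CD(r_z)\|_1\le|y|^{-1}\Theta(|y|)$ for $0<|y|\le1$, where
$y^2\Theta(y)$ is non-decreasing. Let $0<\eps\le1$, and let $u\in C_0^\infty(\R)$
satisfy $\|u^{(k)}\|_{L^1}\le\delta\eps^{1-k}$ for $0\le k\le4$. Then
$\|\CD(u)\|_1\le C\delta\,\Theta(\eps)$.
\end{lem}

\begin{proof}
Take $\eta\in C_0^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and put
\[
\tilde u(z)=\eta(y/\eps)\sum_{k=0}^3u^{(k)}(\lambda)\frac{(iy)^k}{k!}.
\]
Then $\int|\bar\p\tilde u|\,d\lambda\le C\delta(|y|/\eps)^3$. By the
Helffer--Sj\"ostrand formula \cite[Ch.~8]{DS},
$\CD(u)=\pi^{-1}\iint\bar\p\tilde u(z)\,\CD(r_z)\,d\lambda\,dy$. Hence
\[
\|\CD(u)\|_1\le C\delta\int_0^\eps(y/\eps)^3\,\Theta(y)\,\frac{dy}y\le C\delta\,\Theta(\eps).
\qedhere
\]
\end{proof}

\subsection{Smooth functions: proof of Theorem \ref{smooth}(2)}\label{ss:smooth}
By \eqref{calc1}, $\|A-\op(\re a)\|_1\le C\al^{d-1}$. So Theorem \ref{poly} gives
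\eqref{reg} for polynomials.

For any bounded $Z$ we have $[Z,R]=-r_z(A)[Z,A]r_z(A)$. Therefore \eqref{res} and
Lemmas \ref{hs-smooth} and \ref{lp} give $\|\CD(r_z)\|_1\le C|y|^{-3}L$. Let
$\mathcal I$ be a compact interval whose interior contains the range of $\re a$ and
a fixed compact set containing the spectra of $A$ and $S$ for all $\al$. Multiply
by a cut-off and apply Lemma \ref{hs} with $\eps=1$ to get
$\|\CD(g)\|_1\le C\|g\|_{C^4(\mathcal I)}L$. The coefficient
$\GW_1(\GA(g;\re a))$ is continuous in the same norm. Approximation by polynomials
thus proves \eqref{reg} for all $g\in C^\infty(\R)$ with $g(0)=0$.

By Lemmas \ref{func} and \ref{lead}, the first term in \eqref{reg} equals
$\al^d\GW_0(g(\re a))+o(L)$. \qed

\subsection{Non-smooth functions: proof of Theorem \ref{main}}
The statement about the first term for type (b) is contained in Lemma \ref{lead}.
We prove \eqref{reg}.

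Consider non-negative sequences $\mu_n,\sigma_n$ which depend on $\al$ but not on
$z$, and which satisfy
\begin{equation}\label{seq}
\sum_n\mu_n^q\le C_qL\quad\text{for all }q\in(0,1],\qquad
\sum_n\sigma_n^p=o(\al^{d-1}).
\end{equation}
Call a uniformly bounded family of operators $Z=Z(\al,z)$ \emph{admissible} if
\begin{equation}\label{adm}
s_n(Z)\le|y|^{-1}\mu_n+\sigma_n
\end{equation}
for some such sequences. By \eqref{fan}, a bound of the form \eqref{adm} is
preserved under sums and under multiplication by uniformly bounded operators.

\underline{Step 1: the commutators are admissible.}
For $[Q,P]$ this is Theorem \ref{split}. Let $Z$ be either $A$ or $yR$. After
translations we may assume that $\La$, $\Om$ and the $\xi$-support of $a$, and for
type (a) also its $x$-support, lie in the interior of a dyadic cube $I_0$ of side
at least $1$. With $f_1,f_2$ from Lemma \ref{comm}, write
\[
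[Q,Z]=[f_1,Z]+f_2Z-Zf_2 .
\]
First, $s_n([f_1,Z])\le|y|^{-1}s_n([f_1,A])$. Next, $Z=AZ'$ with
$\|Z'\|\le|y|^{-1}$. Since $\op(a)P_{I_0}^\perp=0$, we have
$P_{I_0}^\perp AP_{I_0}^\perp=0$. Therefore
\[
f_2Z=(f_2P_{I_0})Z+f_2P_{I_0}^\perp[A,P_{I_0}]Z'.
\]
For type (b) the commutator $[A,P_{I_0}]$ vanishes. For type (a) it satisfies
$\|[A,P_{I_0}]\|_q^q\le C_qL$, by duality and Lemma \ref{comm} for the Minkowski
regular set $I_0$. So $f_2Z$ obeys \eqref{adm}. Taking adjoints, so does $Zf_2$.

Thus $[Q,Z]$ is admissible. The commutator $[P,Z]$ is zero for type (b), and it is
admissible by duality for type (a).

\underline{Step 2: the resolvent estimate.}
By \eqref{res} and Step 1, $yH$ is a sum of two products of pairs of admissible
operators. Note that $\min(C,u+v)^2\le C'(u+v^2)$ for $u,v\ge0$. So \eqref{fan}
gives $s_n(yH)\le|y|^{-1}\mu_n+\sigma_n^2$, with new sequences satisfying
\eqref{seq}. Also $s_n(\CD(r_z))\le|y|^{-1}\min(4,s_n(H))$. Hence, for any
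$q\in(0,1]$, the hypothesis of Lemma \ref{hs} holds with
\begin{equation}\label{theta}
\Theta(y)=C_q\,y^{-2q}L+C\sum_n\min(1,\sigma_n^2/y).
\end{equation}
If both sets are Minkowski regular, we can take $\sigma_n=0$ throughout.

\underline{Step 3: dyadic decomposition of $g$.}
In both cases of the theorem, $\omega_g(t)\le Ct^{2\kappa}$ for all $t>0$, with
some $\kappa\in(0,1/5]$. Take $q=\kappa/2$ in \eqref{theta}.

Let $\zeta\in C_0^\infty(-1,1)$ be even and non-negative, with $\int\zeta=1$. Put
$\zeta_j=2^j\zeta(2^j\,\cdot)$, and
\[
u_j=g*(\zeta_{j+1}-\zeta_j),\qquad v_j=g-g*\zeta_j .
\]
For $0\le k\le4$, the derivative $u_j^{(k)}$ is the convolution of $g'$ with a
function of mean zero, supported in $[-2^{-j},2^{-j}]$, with $L^1$-norm
$C2^{j(k-1)}$. (For $k=0$ this uses that $\zeta$ is even.) Hence
$\|u_j^{(k)}\|_{L^1}\le C2^{j(k-1)}\omega_g(2^{-j})$, and Lemma \ref{hs} gives
\[
\|\CD(u_j)\|_1\le C\,\omega_g(2^{-j})\,\Theta(2^{-j}).
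\]
Let $j_1=[\kappa^{-1}\log_2\al]+1$. Since $0<\gamma<1$, condition \eqref{modulus}
implies that for every $\sigma\ge0$
\[
\sum_{0\le j<j_1}\omega_g(2^{-j})\min(1,2^j\sigma^2)
\le Cj_1\sum_{j\ge0}2^{-j\gamma}\min(1,2^j\sigma^2)\le Cj_1\sigma^{2\gamma}.
\]
Recall that $2\gamma=p$. In both cases of the theorem we obtain, for fixed $j_0\ge0$,
\begin{equation}\label{middle}
\sum_{j_0\le j<j_1}\|\CD(u_j)\|_1\le C2^{-\kappa j_0}L+Cj_1\sum_n\sigma_n^p
=C2^{-\kappa j_0}L+o(L).
\end{equation}

\underline{Step 4: the remainder.}
The identity $g(t+s)-g(t)=\int_{-\infty}^t(g'(u+s)-g'(u))\,du$ shows that
$|g(t+s)-g(t)|\le\omega_g(|s|)$. Therefore
\begin{equation}\label{holder}
|v_j(t)-v_j(s)|\le2\min\bigl(\omega_g(2^{-j}),\omega_g(|t-s|)\bigr)
\le C2^{-\kappa j}|t-s|^\kappa .
\end{equation}
Together with \eqref{volume}, this gives
\[
\|\CD(v_{j_1})\|_1\le C2^{-\kappa j_1}\bigl(\|S\|_\kappa^\kappa+\|W\|_2^2\bigr)\le C\al^{d-1}.
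\]
Since $v_{j_0}=v_{j_1}+\sum_{j_0\le j<j_1}u_j$, we conclude from \eqref{middle} that
\[
\limsup_{\al\to\infty}L^{-1}\|\CD(v_{j_0})\|_1\le C2^{-\kappa j_0}.
\]
By \eqref{holder}, also $|\GA(v_{j_0}-v_{j_0}(0);\re a)|\le C2^{-\kappa j_0}$.
Finally, \eqref{reg} holds for the smooth function
$g*\zeta_{j_0}-(g*\zeta_{j_0})(0)$ by Subsection \ref{ss:smooth}. Letting
$j_0\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{exact}(1)}
Write $T=T(1)$. Since $\tr T=\al^d\GW_0(1)$, we may subtract $tg(1)$ and assume
that $g(1)=0$.

Suppose first that $g$ vanishes near $0$ and $1$. Then $g(t)/(t(1-t))$ is a uniform
limit of polynomials on $[0,1]$. Since $\tr(T-T^2)\le CL$ by Lemma \ref{lp},
formula \eqref{widom} follows from Theorem \ref{poly}.

A general $g$ is the sum of such a function and a function which is bounded by
$w(t(1-t))$ and vanishes where $t(1-t)\ge\eps$. The coefficient $\GA$ of the second
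summand tends to $0$ with $\eps$. It thus suffices to show that the eigenvalues
$\tau_n$ of $T-T^2$ satisfy
\begin{equation}\label{ui}
\limsup_{\al\to\infty}L^{-1}\sum_{\tau_n<\eps}w(\tau_n)\le C\eps^{1/8}.
\end{equation}
By Theorem \ref{split} and \eqref{fan}, $\tau_n^{1/2}\le\mu_n+\sigma_n$ with
sequences satisfying \eqref{seq}. In both cases of the theorem $w(t)\le Ct^{3/8}$.

If $\mu_n\ge\sigma_n$ and $\tau_n<\eps$, then $w(\tau_n)\le C\eps^{1/8}\mu_n^{1/2}$.
These indices contribute at most $C\eps^{1/8}L$.

Now let $\mu_n<\sigma_n$. If $w(t)=O(t^\gamma)$, then $w(\tau_n)\le C\sigma_n^p$,
and these indices contribute $o(\al^{d-1})$. Suppose instead that the sets are
bounded and $w(t)=O(t^\gamma\log(1/t))$. For $\tau_n\ge\al^{-8}$ we have
$w(\tau_n)\le C\sigma_n^p\log\al$, which sums to $o(L)$. For $\tau_n<\al^{-8}$ we
have $w(\tau_n)\le C\al^{-1}\tau_n^{1/4}$. This sums to $O(\al^{d-1})$, because
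$\sum\tau_n^{1/4}\le\|W\|_{1/2}^{1/2}\le C\al^d$ by \eqref{volume}. This proves
\eqref{ui}. \qed

\section{Sharpness: proof of Theorem \ref{exact}(2)}\label{s:sharp}

The kernel of $P$ is $\al^dk(\al(x-y))$, where
$k(v)=(2\pi)^{-d}\int_\Om e^{iv\cdot\xi}d\xi$. Choose $\delta>0$ such that
$\re k(v)\ge k(0)/2$ for $v\in[-\delta,\delta]^d$.

Given $\al$, an integer $m\ge1$ and $r\in(0,1/2]$, define a \emph{block} as follows.
Divide a cube $B$ of side $m\delta/\al$ into $m^d$ cells $B_i$ of side $\delta/\al$.
Let $G_i\subset B_i$ be the concentric open cube of side $r\delta/\al$. The block
is the union of the cubes $G_i$, and its perimeter is $2d\,m^d(r\delta/\al)^{d-1}$.

\begin{lem}\label{block}
There are constants $c_0,c>0$, depending only on $\Om$, with the following
property. If $\La\cap B$ is a block, then at least $cm^d$ eigenvalues of
$T(1)-T(1)^2$ are not less than $c_0r^d$.
\end{lem}

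\begin{proof}
Let $e_i$ and $e_i'$ be the $L^2$-normalised characteristic functions of $G_i$ and
$B_i\setminus G_i$. The matrix $Y=((Pe_i,e'_j))$ is a compression of $X=Q^\perp PQ$,
so $s_n(Y)\le s_n(X)$. By the choice of $\delta$,
$\re(Pe_i,e_i')\ge c_1r^{d/2}$. Also $\|Pe_i\|^2=(Pe_i,e_i)\le C_1r^d$. Hence
\[
\sum_ns_n(Y)\ge c_1m^dr^{d/2},\qquad\sum_ns_n(Y)^2\le C_1m^dr^d .
\]
The singular values below $c_1r^{d/2}/2$ contribute at most $c_1m^dr^{d/2}/2$ to
the first sum. By the Cauchy--Schwarz inequality, at least $c_1^2m^d/(4C_1)$
singular values are not below this level. It remains to recall that
$T(1)-T(1)^2=X^*X$.
\end{proof}

Let $\La$ be a union of blocks with parameters $(\al_n,m_n,r_n)$, placed in cubes
with disjoint closures. Put $t_n=c_0r_n^d$, so that $r_n^{1-d}$ is a constant
multiple of $t_n^{-\gamma}$. For $\al=\al_n$, Lemma \ref{block} gives
\begin{equation}\label{lower}
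\tr w\bigl(T(1)-T(1)^2\bigr)\ge c\,m_n^d\,w(t_n).
\end{equation}

\underline{Bounded sets.} Suppose that $w(t)$ is not $O(t^\gamma\log(1/t))$. Choose
$t_n\le2^{-n-1}$ so small that $r_n\le1/2$, and such that
$w(t_n)\ge2^{nd}t_n^\gamma\log(1/t_n)$. Put
\[
m_n=[r_n^{1-d}],\qquad\al_n=2^n\delta m_n .
\]
The $n$-th block lies in a cube of side $2^{-n}$, and its perimeter is at most
$2d\,2^{-n(d-1)}$. So $\La$ has finite perimeter, and the cubes can be placed in a
bounded region. Since $\log\al_n\le C\log(1/t_n)$, \eqref{lower} gives for large $n$
\[
\frac{\tr w(T(1)-T(1)^2)}{\al_n^{d-1}\log\al_n}
\ge c\,2^{-n(d-1)}\frac{w(t_n)}{t_n^\gamma\log(1/t_n)}\ge c\,2^n .
\]

\underline{Sets of finite measure.} Suppose that $w(t)$ is not $O(t^\gamma)$.
Choose small $t_n$ with $w(t_n)\ge2^{nd}t_n^\gamma$, and put $\al_n=2^n$ and
$m_n=[r_n^{-\gamma}]$. Then $m_n^d$ is comparable to $r_n^{1-d}$. The perimeter and
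the measure of the $n$-th block are therefore $O(2^{-n(d-1)})$. The right-hand side
of \eqref{lower} is at least $c\,2^{nd}$, whereas
$\al_n^{d-1}\log\al_n\le n2^{n(d-1)}$.

In both cases \eqref{fail} follows. \qed

\section{Appendix: a decomposition of sets of finite perimeter}

We prove Theorem \ref{atoms}. Write $\chi=\chi_\La$. Constants depend only on $d$.

\subsection{A three-point inequality}

\begin{lem}\label{three}
Let $\mathcal B=\{(x,h)\in\R^{2d}:\chi(x+h)=\chi(x-h)\ne\chi(x)\}$. Then
\[
\iint_{\mathcal B}\frac{dx\,dh}{|h|^{d+1}}\le C\per(\La).
\]
\end{lem}

\begin{proof}
Write $h=te$ with $|e|=1$ and $t>0$, and write $x=y+se$ with $y\perp e$. By the
slicing theorem \cite[Theorem 3.103]{AFP}, for almost every $y$ the function
$s\mapsto\chi(y+se)$ coincides almost everywhere with a step function. Its jump
points $s_1<\dots<s_{\nu(y)}$ satisfy $\int\nu(y)\,dy\le\per(\La)$.

Apart from a null set, $(x,h)\in\mathcal B$ forces a jump on each side of $s$ within
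distance $t$. Thus $s\in(s_i,s_{i+1})$ for some $i$ with $s_{i+1}-s_i\le2t$. The
integral of $t^{-2}\,ds\,dt$ over such pairs $(s,t)$ is at most
\[
\sum_i(s_{i+1}-s_i)\int_{(s_{i+1}-s_i)/2}^\infty\frac{dt}{t^2}\le2\nu(y).
\]
It remains to integrate in $y$ and $e$.
\end{proof}

\subsection{The construction}
Put $\eta=6^{-d}/4$. Call a dyadic cube $I$ \emph{pure}, with \emph{colour}
$c(I)\in\{0,1\}$, if
\[
|\{x\in3I:\chi(x)\ne c(I)\}|\le\eta|3I| .
\]
Otherwise call it \emph{mixed}. We record three facts.
\begin{itemize}
\item[(F1)] If $I$ is pure and $J\subset3I$ is a dyadic cube with
$\ell(J)\ge\ell(I)/2$, then $\chi\ne c(I)$ on at most a quarter of $J$. In
particular, two pure cubes have the same colour if one is the parent of the other,
or if they have equal sides and their closures meet.
\item[(F2)] There are at most $Cr^{1-d}\per(\La)$ mixed cubes of side $r$. Indeed,
by the relative isoperimetric inequality, the perimeter of $\La$ inside the triple
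of such a cube is at least $cr^{d-1}$, and the triples have bounded overlap.
\item[(F3)] All sufficiently large cubes are pure with colour $0$, because
$|\La|<\infty$. For almost every $x$, all sufficiently small dyadic cubes containing
$x$ are pure with colour $\chi(x)$, by the Lebesgue density theorem.
\end{itemize}

Let $\CT$ be the family of mixed cubes with a pure parent. The \emph{leaves} of
$I\in\CT$ are the maximal pure dyadic cubes contained in $I$. Let $E_I$ be the
union of the leaves $J$ of $I$ with $c(J)\ne c(\hat I)$, and put
$\eps_I=1-2c(\hat I)$.

\subsection{Proof of Theorem \ref{atoms}}

\underline{Property (D1).}
Follow the chain of dyadic cubes containing a typical point $x$, from large to
small. By (F3), the chain contains only finitely many mixed cubes. Its colour starts
at $0$ and ends at $\chi(x)$. By (F1), the colour can change only across a maximal
run of mixed cubes. Such a run begins with a cube $I\in\CT$ and is followed by a
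leaf $J$ of $I$. The change of colour across it is
$c(J)-c(\hat I)=\eps_I\chi_{E_I}(x)$. Adding these changes proves (D1), since each
partial sum is the colour of a cube in the chain.

\underline{Property (D2).}
For a leaf $J$ put
\[
G_J=J\setminus\bigcup\{E_{I'}:I'\in\CT,\ I'\subset J\}.
\]
If $x\in J\setminus G_J$, then the colour changes along the chain of $x$ below $J$.
So $x$ lies in a pure subcube of $J$ with colour $1-c(J)$. By (F1), the set
$\{\chi\ne c(J)\}$ fills at least $3/4$ of each such subcube, and at most $1/4$ of
$J$. Passing to the maximal subcubes, we find that $|J\setminus G_J|\le|J|/3$.

Let $G(I)$ be the union of the sets $G_J$ over the leaves $J$ of $I$ that are
contained in $E_I$. The sets $G(I)$, $I\in\CT$, are pairwise disjoint. Indeed, if
$I'\subsetneq I$, then $\hat I'$ is a pure subcube of $I$. Hence $I'$ lies in a leaf
of $I$, and $G(I')\subset E_{I'}$ is disjoint from $G(I)$.

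Let $\mathcal M$ be the dyadic maximal operator. For $u\in L^2$,
\[
\Bigl|\int_{E_I}u\Bigr|\le\frac32\int_{G(I)}\mathcal Mu
\le\frac32\,|I|^{1/2}\,\|\mathcal Mu\|_{L^2(G(I))}.
\]
Therefore $\sum_I|I|^{-1}|\int_{E_I}u|^2\le C\|u\|_{L^2}^2$. This is the dual form
of (D2).

\underline{Property (D3).}
Let $I\in\CT$ and $r=\ell(I)$, and put $\Gamma=\{\chi\ne c(\hat I)\}$. Since $I$ is
mixed and $\hat I$ is pure,
\[
|\Gamma\cap3I|>\eta\,3^dr^d,\qquad|\Gamma\cap3\hat I|\le r^d/4 .
\]
Let $\mathcal H_r=[-r,r]^d\setminus[-r/2,r/2]^d$, so that $|\mathcal H_r|\ge3r^d$.
If $x\in3I$ and $h\in\mathcal H_r$, then $x\pm h\in3\hat I$. So for each
$x\in\Gamma\cap3I$, the set of $h\in\mathcal H_r$ with $x+h\in\Gamma$ or
$x-h\in\Gamma$ has measure at most $r^d/2$. For all other $h\in\mathcal H_r$ we have
$(x,h)\in\mathcal B$. Consequently
\[
\iint_{\mathcal B\cap(3I\times\mathcal H_r)}\frac{dx\,dh}{|h|^{d+1}}\ge c\,r^{d-1}.
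\]
Each point belongs to at most $3^d$ of the sets $3I\times\mathcal H_{\ell(I)}$.
Thus (D3) follows from Lemma \ref{three}.

\underline{Property (D4).}
Fix $r$, and let $I\in\CT$ with $\ell(I)\ge r$. For a mixed cube $K$, let $\pi(K)$
be the smallest member of $\CT$ containing $K$. For $I'\in\CT$, let $\pi'(I')$ be
the smallest member of $\CT$ strictly containing $I'$, if there is one. We claim that
\begin{equation}\label{cover}
\p E_I\subset\p I\ \cup
\bigcup_{\substack{K\text{ mixed},\ \ell(K)=r\\ \pi(K)=I}}\overline K\ \ \cup
\bigcup_{\substack{I'\in\CT,\ \ell(I')\ge r\\ \pi'(I')=I}}\p I' .
\end{equation}

Let $x\in\p E_I\setminus\p I$. The dyadic cubes of side $r$ whose closures contain
$x$ lie in $I$, and together they cover a neighbourhood of $x$. Suppose that one of
them, $K$, is not contained in a leaf of $I$. Then all dyadic cubes from $K$ up to
$I$ are mixed, so $\pi(K)=I$ and $x$ belongs to the first union.

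Otherwise each of these cubes lies in a leaf. Since $x\in\p E_I$, two of them, $K_0$
and $K_1$, lie in leaves $J_0$ and $J_1$ of different colours. If all dyadic cubes
from $K_i$ up to $J_i$ were pure for both $i=0,1$, then (F1) would give
$c(J_0)=c(K_0)=c(K_1)=c(J_1)$. So for one $i$ there is a mixed cube $I'$ with
$K_i\subset I'\subset J_i$. Take the largest one. Then $I'\in\CT$, $\ell(I')\ge r$
and $\pi'(I')=I$. The point $x$ lies in the closures of the disjoint cubes $I'$ and
$J_{1-i}$, so $x\in\p I'$. This proves \eqref{cover}.

Each $K$ and each $I'$ occurs in \eqref{cover} for only one $I$. Hence
\[
\sum_{\ell(I)\ge r}N(E_I,r)\le C\,\#\{\text{mixed cubes of side }r\}
+C\sum_{I\in\CT,\ \ell(I)\ge r}\Bigl(\frac{\ell(I)}r\Bigr)^{d-1}.
\]
By (F2) and (D3), the right-hand side is at most $Cr^{1-d}\per(\La)$. \qed

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara,
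\emph{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{Az} A. Azimifard,
\emph{Plunge bounds for Fourier concentration operators: geometry, smoothing, and
wave packets}, arXiv:2610.09406.

\bibitem{BS} M.\v S. Birman, M.Z. Solomyak,
\emph{Spectral theory of self-adjoint operators in Hilbert space}, Reidel, 1987.

\bibitem{BM} L. Bollmann, P. M\"uller,
\emph{The Widom--Sobolev formula for discontinuous matrix-valued symbols},
arXiv:2311.06036.

\bibitem{CKN} J. Cheeger, B. Kleiner, A. Naor,
\emph{Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$},
Acta Math. \textbf{207} (2011), 291--373.

\bibitem{CDPX} A. Cohen, R. DeVore, P. Petrushev, H. Xu,
\emph{Nonlinear approximation and the space $BV(\R^2)$},
Amer. J. Math. \textbf{121} (1999), 587--628.

\bibitem{DS} M. Dimassi, J. Sj\"ostrand,
\emph{Spectral asymptotics in the semi-classical limit},
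Cambridge University Press, 1999.

\bibitem{FLSS} S. Fournais, M.D. Larsen, R. Seiringer, J.P. Solovej,
\emph{The Widom conjecture with optimal regularity assumptions}, Chapter 3 in:
M.D. Larsen, \emph{Spectral estimates for Wiener--Hopf operators with applications
to area laws}, PhD thesis, University of Copenhagen, 2026.

\bibitem{G} D. Gioev,
\emph{Szeg\H o limit theorem for operators with discontinuous symbols and
applications to entanglement entropy}, Int. Math. Res. Not. (2006), Art. ID 95181.

\bibitem{GK} D. Gioev, I. Klich,
\emph{Entanglement entropy of fermions in any dimension and the Widom conjecture},
Phys. Rev. Lett. \textbf{96} (2006), 100503.

\bibitem{HIM} K. Hughes, A. Israel, A. Mayeli,
\emph{Trace bounds for limiting operators on rough domains}, arXiv:2607.02996.

\bibitem{KL} A. Kulikov, M.D. Larsen,
\emph{Sharp estimates for eigenvalues of localization operators with applications
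to area laws}, arXiv:2603.23832.

\bibitem{LW} H. Landau, H. Widom,
\emph{Eigenvalue distribution of time and frequency limiting},
J. Math. Anal. Appl. \textbf{77} (1980), 469--481.

\bibitem{LSS} H. Leschke, A.V. Sobolev, W. Spitzer,
\emph{Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state:
a rigorous proof}, Phys. Rev. Lett. \textbf{112} (2014), 160403.

\bibitem{MZ} P. Ma, D. Zheng,
\emph{Widom asymptotics for spatial compressions of Schr\"odinger spectral
projections}, arXiv:2610.29076.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed.,
American Mathematical Society, 2005.

\bibitem{So13} A.V. Sobolev,
\emph{Quasi-classical asymptotics for pseudo-differential operators with
discontinuous symbols: Widom's Conjecture}, arXiv:1004.2576; published as
Mem. Amer. Math. Soc. \textbf{222} (2013), no. 1043. Section numbers refer to the
arXiv version.

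\bibitem{So14} A.V. Sobolev,
\emph{On the Schatten--von Neumann properties of some pseudo-differential
operators}, J. Funct. Anal. \textbf{266} (2014), 5886--5911.

\bibitem{So15} A.V. Sobolev,
\emph{Wiener--Hopf operators in higher dimensions: the Widom conjecture for
piece-wise smooth domains}, Integral Equations Operator Theory \textbf{81} (2015),
435--449.

\bibitem{So17} A.V. Sobolev,
\emph{Functions of self-adjoint operators in ideals of compact operators},
J. London Math. Soc. (2) \textbf{95} (2017), 157--176.

\bibitem{SSS} D. Spector, C.B. Stockdale, D. Stolyarov,
\emph{An atomic decomposition for functions of bounded variation}, arXiv:2505.02053.

\bibitem{W82} H. Widom,
\emph{On a class of integral operators with discontinuous symbol},
Toeplitz centennial (Tel Aviv, 1981), Operator Theory: Adv. Appl. \textbf{4},
Birkh\"auser, 1982, 477--500.

\bibitem{W90} H. Widom,
\emph{On a class of integral operators on a half-space with discontinuous symbol},
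J. Funct. Anal. \textbf{88} (1990), 166--193.

\end{thebibliography}

\end{document}
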